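\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm, bottom=2.5cm, left=3cm, right=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Trig}{\mathcal T}
\newcommand{\norm}[1]{\lVert #1\rVert_\infty}
\newcommand{\snorm}[1]{\lVert #1\rVert_{[-1,1]}}
\newcommand{\sgnset}{\{-1,1\}}
\numberwithin{equation}{section}

\title{Erd\H{o}s's Robust Polynomial Interpolation Problem:\\
an Elementary Proof of the Exponential Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Yang's quantitative solution
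of Erd\H{o}s's robust interpolation problem. Let $C>0$, $0\le\rho<1$,
and $H=C/(1-\rho)$. There are $\epsilon\ge e^{-300(1+H)}$ and
$n_0\le e^{300(1+H)}$ such that any $n\ge n_0$ nodes in $[-1,1]$ can be
labeled with signs that no polynomial of degree at most $(1+\epsilon)n$
and norm at most $C$ fits, to within $\rho$, at $(1-\epsilon)n$ or more
nodes. The earlier proof depends on an estimate of Olevskii and
Ulanovskii for Bernstein spaces. The present one works entirely with
trigonometric polynomials, using Lagrange's formula, the Fej\'er kernel,
and the trace of a translation. We also include the construction showing
that the exponential order cannot be improved.
\end{abstract}

\noindent\textbf{Keywords:} Polynomial interpolation, Fej\'er kernel,
Fekete points, Erd\H{o}s problem

\section{Introduction}\label{sec:introduction}

Let $\snorm{P}$ denote the maximum modulus of a polynomial $P$ on
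$[-1,1]$. The following question of Erd\H{o}s \cite[p.~72]{Erdos1968} is
known as Erd\H{o}s Problem~1133.

\begin{problem}[Robust interpolation]\label{prob:erdos}
Given $C>0$, is there an $\epsilon>0$ with the following property?
For all large $n$, any distinct $x_1,\ldots,x_n\in[-1,1]$ can be assigned
values $y_1,\ldots,y_n\in[-1,1]$ so that, for real polynomials $P$,
\[
 \deg P<(1+\epsilon)n
 \quad\text{and}\quad
 \#\{i:P(x_i)=y_i\}\ge(1-\epsilon)n
 \quad\Longrightarrow\quad \snorm{P}>C.
\]
\end{problem}

An unsigned manuscript \cite{Ulam2026} deduced a positive answer from
Beurling's density theorem, without an estimate for $\epsilon$.
Yang \cite[Theorem~2.1]{Yang2026} then proved that $\epsilon^{-1}$ and
the threshold for $n$ can both be taken exponential in $C$. That theorem
also allows a tolerance, complex polynomials and repeated nodes, and its
data are signs. The analytic core of its proof is imported: it is the
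lower bound of Olevskii and Ulanovskii \cite[Proposition~4.2]{OU2018} for
interpolation constants of finite sets in Bernstein spaces. Normal
families and convex separation turn this bound into a forbidden sign
pattern on each dense group of nodes, and the groups are then counted.
Our descriptions of \cite{Ulam2026} and \cite{OU2018} follow the account
in \cite{Yang2026}.

We prove Yang's theorem in full, with an explicit constant, from two
short lemmas. The first says that trigonometric polynomials of degree
$d$ need norm of order at least $\log(d/m)$ to realize all sign patterns
on $2(d-m)$ points of the circle. To see this, we complete the points to
a Lagrange system by maximizing a determinant, and compute the trace of
a translation in two bases. The second lemma folds a short arc onto the
whole circle. No entire functions or density theorems appear. Since both
lemmas deal with signs directly, no separation argument is needed either.

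Several ingredients are borrowed. The passage to angles and the counting
of disjoint groups come from \cite{Ulam2026,Yang2026}. The first lemma is
a periodic counterpart of the Olevskii--Ulanovskii estimate, and we claim
no novelty for the logarithmic growth itself; see also
\cite{Shekhtman1988} on linear interpolation operators with surplus
degree. Maximizing a determinant is Fekete's device. Marzo and
Ortega-Cerd\`a \cite{MOC2010} combine it with multiplication by a peaked
polynomial of small degree, as we do, although here only the added points
are free to move. The trace identity is a form of the
Marcinkiewicz--Berman averaging formula, which underlies a standard proof
of Faber's theorem \cite[Chapter~6]{Cheney1966}. Periodization with a
window is also classical, and related averaging and localization steps
occur in \cite[Section~6 and Appendix~B]{Yang2026}. Our contribution is
to combine these tools into a direct proof.

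The statements are collected in Section~\ref{sec:mainresults}. The two
lemmas are proved in Section~\ref{sec:circle}, and the main theorem is
deduced in Section~\ref{sec:counting}. Section~\ref{sec:upper} shows that
its exponential order is optimal, and Section~\ref{sec:remarks} comments
on the constant. Appendix~\ref{sec:kernels} verifies the routine kernel
bounds.

\section{Main results}\label{sec:mainresults}

\subsection{Notation and conventions}

Throughout, $\N$ is the set of positive integers, $\log$ is the natural
logarithm, and
\[
 C>0,\qquad 0\le\rho<1,\qquad H=\frac{C}{1-\rho}.
\]
Nodes may coincide and are counted by index. Following \cite{Yang2026},
for $x,y\in[-1,1]^n$ and real $D\ge0$ we set
\begin{align*}
 E_\rho(P;x,y)&=\#\{i:|P(x_i)-y_i|>\rho\},\\
 \mathcal P_D(C)&=\{P\in\C[X]:\deg P\le D,\ \snorm{P}\le C\}.
\end{align*}

\subsection{The robust obstruction with an explicit constant}

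The main theorem is \cite[Theorem~2.1]{Yang2026}, with the value $300$
for the absolute constant left unspecified there.

\begin{theorem}[Robust obstruction]\label{thm:main}
For every $C>0$ and $0\le\rho<1$ there are $\epsilon\in(0,1)$ and
$n_0\in\N$ with
\begin{equation}\label{eq:parameters}
 \epsilon\ge e^{-300(1+H)},\qquad n_0\le e^{300(1+H)}
\end{equation}
and the following property. If $n\ge n_0$ and $x\in[-1,1]^n$, then some
$y\in\sgnset^n$ satisfies
\begin{equation}\label{eq:obstruction}
 E_\rho(P;x,y)>\epsilon n
 \qquad\text{for all }P\in\mathcal P_{(1+\epsilon)n}(C).
\end{equation}
\end{theorem}

The case $\rho=0$ answers Problem~\ref{prob:erdos}.

\subsection{The optimal order}

Let $\epsilon_*(C,\rho)$ be the supremum of those $\epsilon\in(0,1)$ for
which, when $n$ is large enough, every $x\in[-1,1]^n$ admits signs
satisfying \eqref{eq:obstruction}. We also recover
\cite[Theorem~2.3]{Yang2026}.

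\begin{theorem}[Exponential order]\label{thm:order}
One has $\epsilon_*(C,\rho)\ge e^{-300(1+H)}$. For $H>3$ one also has
$\epsilon_*(C,\rho)\le e^{-\pi(H-3)/2}$, and this remains true if all data
$y\in[-1,1]^n$ are allowed in the definition of $\epsilon_*$.
\end{theorem}

\section{Finite obstructions on the circle}\label{sec:circle}

\subsection{Kernels and shattered tuples}

Let $\T=\R/\Z$, and let $\Trig_d$ be the space of real trigonometric
polynomials on $\T$ of degree at most $d$. It has dimension $2d+1$, and
its nonzero elements have at most $2d$ zeros. The Dirichlet and Fej\'er
kernels are
\[
 D_N(t)=1+2\sum_{\nu=1}^N\cos2\pi\nu t=\frac{\sin(2N+1)\pi t}{\sin\pi t},
 \qquad
 F_m(t)=\frac1m\left(\frac{\sin\pi mt}{\sin\pi t}\right)^2.
\]
Recall that $F_m\in\Trig_{m-1}$, $F_m\ge0$, $F_m(0)=m$, and
$\int_\T F_m=1$. For $0<\delta\le1/2$ and $N\ge m$ we have the standard
bounds
\begin{equation}\label{eq:kernels}
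 \int_{-\delta}^{\delta}F_m\ge1-\frac1{2m\delta},
 \qquad
 \int_\T|D_N|F_m\ge\frac m7\log\frac Nm,
\end{equation}
which are checked in Appendix~\ref{sec:kernels}. The following term is
taken from learning theory.

\begin{definition}\label{def:shattered}
A tuple $(t_1,\ldots,t_k)\in\T^k$ is \emph{$(d,K)$-shattered} if for
every $s\in\sgnset^k$ there is $f\in\Trig_d$ with
\begin{equation}\label{eq:shattered}
 \norm f\le K,\qquad s_jf(t_j)\ge1\quad(1\le j\le k).
\end{equation}
\end{definition}

The entries of a shattered tuple are distinct, since any two of them can
be given opposite signs.

\subsection{A logarithmic lower bound}

\begin{lemma}[Shattering near the critical size]\label{lem:log}
Let $1\le m<d$ be integers and let $k=2(d-m)$. If $(t_1,\ldots,t_k)$ is
$(d,K)$-shattered, then
\[
 \log\frac dm\le35(K+1).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: completing the nodes.}
Put $N=d+m-1$ and $M=2N+1$, so that $M-k=4m-1$. Fix a basis
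$\varphi_1,\ldots,\varphi_M$ of $\Trig_N$. Keeping $t_1,\ldots,t_k$ fixed,
choose $t_{k+1},\ldots,t_M\in\T$ to maximize the absolute value of
\[
 \Delta=\det\bigl(\varphi_i(t_j)\bigr)_{i,j=1}^M.
\]
Any $M$ distinct points give a nonzero determinant, so $\Delta\ne0$.
Let $\ell_j(u)$ be the determinant with $t_j$ replaced by $u$, divided by
$\Delta$. These functions form the Lagrange basis of $\Trig_N$:
\begin{equation}\label{eq:lagrange}
 g(u)=\sum_{j=1}^M g(t_j)\ell_j(u)\qquad(g\in\Trig_N).
\end{equation}
By maximality, $\norm{\ell_j}\le1$ for $j>k$. We estimate from both sides
the integral of
\[
 S(u)=\sum_{j=1}^M|\ell_j(u)|\,F_m(u-t_j).
\]

\smallskip
\noindent\emph{Step 2: the upper bound.}
Fix $u\in\T$. Take $f$ as in \eqref{eq:shattered}, with the signs chosen
so that $s_j\ell_j(u)=|\ell_j(u)|$ for $j\le k$. Then
\[
 f(t_j)\ell_j(u)\ge|\ell_j(u)|\quad(j\le k),\qquad
 f(t_j)\ell_j(u)\ge-K\ge|\ell_j(u)|-(K+1)\quad(j>k).
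\]
The function $g(t)=f(t)F_m(u-t)$ lies in $\Trig_N$, so
\eqref{eq:lagrange} gives
\[
 Km\ge g(u)=\sum_{j=1}^M f(t_j)\ell_j(u)F_m(u-t_j)
 \ge S(u)-(K+1)\sum_{j>k}F_m(u-t_j).
\]
The outer inequality does not involve $f$ and holds for every $u$.
Integrating it, we get
\begin{equation}\label{eq:Supper}
 \int_\T S\le Km+(K+1)(4m-1)\le5m(K+1).
\end{equation}

\smallskip
\noindent\emph{Step 3: the lower bound.}
Consider the translation $g\mapsto g(\cdot+v)$ on $\Trig_N$. In the
Lagrange basis its diagonal entries are $\ell_j(t_j+v)$. In the basis of
sines and cosines it fixes the constants and acts by rotations through
the angles $2\pi\nu v$, $1\le\nu\le N$. Equating the two traces yields
\[
 \sum_{j=1}^M\ell_j(t_j+v)=D_N(v).
\]
Substitute $u=t_j+v$ in the $j$th term of $S$. By \eqref{eq:kernels},
\[
 \int_\T S=\int_\T\sum_{j=1}^M|\ell_j(t_j+v)|\,F_m(v)\,dv
 \ge\int_\T|D_N|F_m\ge\frac m7\log\frac Nm.
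\]
Since $N\ge d$, comparison with \eqref{eq:Supper} proves the lemma.
\end{proof}

\subsection{Folding an arc onto the circle}

\begin{lemma}[Folding]\label{lem:fold}
Let $d,m,q\in\N$ with $m>2(H+1)$. Suppose that $(t_1,\ldots,t_k)$ is
$(qd,H)$-shattered and lies in an interval of length at most
\[
 \frac1q\left(1-\frac{2(H+1)}m\right).
\]
Then $(qt_1,\ldots,qt_k)$ is $(d+m,2H)$-shattered.
\end{lemma}

\begin{proof}
Put $\delta=(H+1)/(qm)$. Choose an interval $J$ of length $1/q$ that
contains every $[t_j-\delta,t_j+\delta]$, and define
\[
 w(t)=\int_JF_{qm}(t-u)\,du.
\]
Then $w\in\Trig_{qm}$ and $w\ge0$. The translates of $J$ by multiples of
$1/q$ tile $\T$. This fact and \eqref{eq:kernels} give, respectively,
\begin{equation}\label{eq:window}
 \sum_{a=0}^{q-1}w(t+a/q)=1,\qquad 1-w(t_j)\le\frac1{2(H+1)}.
\end{equation}
Given $s\in\sgnset^k$, take $f\in\Trig_{qd}$ with $\norm f\le H$ and
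$s_jf(t_j)\ge1$ for all $j$. The function
\[
 2\sum_{a=0}^{q-1}w(t+a/q)\,f(t+a/q)
\]
belongs to $\Trig_{q(d+m)}$ and has period $1/q$. It therefore equals
$g(qt)$ for some $g\in\Trig_{d+m}$, and $\norm g\le2H$ by
\eqref{eq:window}. Separating the term $a=0$ and using \eqref{eq:window}
again,
\[
 s_jg(qt_j)\ge2w(t_j)-2H\bigl(1-w(t_j)\bigr)
 =2-2(H+1)\bigl(1-w(t_j)\bigr)\ge1.\qedhere
\]
\end{proof}

\section{From finite obstructions to the error count}\label{sec:counting}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
 L=\bigl\lceil e^{70(1+H)}\bigr\rceil,\qquad
 k=2L^2(L-3),\qquad \epsilon=\frac1{2L^4},\qquad n_0=6L^4.
\]
Then $\epsilon^{-1}\le n_0\le96e^{280(1+H)}$, which gives
\eqref{eq:parameters}. Let $n\ge n_0$ and $x\in[-1,1]^n$. Write
$x_i=\cos2\pi t_i$ with $t_i\in[0,1/2]$, and put
\[
 q=\left\lceil\frac{(1+\epsilon)n}{L^3}\right\rceil,\qquad
 \lambda=\frac1q\left(1-\frac1L\right).
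\]

\smallskip
\noindent\emph{Step 1: the local obstruction.}
No $k$-tuple in an interval of length at most $\lambda$ is
$(qL^3,H)$-shattered. Suppose one were. Since $L\ge2(H+1)$,
Lemma~\ref{lem:fold} applies with $d=L^3$ and $m=L^2$, and produces an
$(L^3+L^2,2H)$-shattered $k$-tuple. Lemma~\ref{lem:log}, with
$d=L^3+L^2$ and $m=4L^2$, then gives
\[
 \log\frac{L+1}4\le35(2H+1)\le\log L-35,
\]
which is false.

\smallskip
\noindent\emph{Step 2: grouping.}
Partition $[0,1/2]$ into $p=\lceil1/(2\lambda)\rceil$ intervals of length
at most $\lambda$. Within each interval, form as many disjoint groups of
$k$ indices as possible. The number of indices left over is at most
\begin{align*}
 kp\le qL^3\,\frac{L-3}{L-1}+k
 &\le\bigl((1+\epsilon)n+L^3\bigr)\left(1-\frac2L\right)+2L^3\\
 &\le n-\frac{2n}L+\epsilon n+3L^3\le n-\frac nL,
\end{align*}
because $\epsilon n$ and $3L^3$ are both at most $n/(2L)$. Hence there
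are at least $n/(kL)>\epsilon n$ groups.

\smallskip
\noindent\emph{Step 3: the signs.}
By Step~1, each group has a sign pattern for which \eqref{eq:shattered},
with $K=H$, has no solution $f\in\Trig_{qL^3}$. Let $y$ agree with these
patterns on the groups, and let $y_i=1$ at the remaining indices.
For $P\in\mathcal P_{(1+\epsilon)n}(C)$, the function
\[
 f(t)=\frac{\operatorname{Re}P(\cos2\pi t)}{1-\rho}
\]
belongs to $\Trig_{qL^3}$ and satisfies $\norm f\le H$. So each group
contains an index $i$ with $y_if(t_i)<1$, and at that index
\[
 |P(x_i)-y_i|\ge1-y_i\operatorname{Re}P(x_i)>\rho.
\]
Thus $E_\rho(P;x,y)$ is at least the number of groups, which exceeds
$\epsilon n$.
\end{proof}

\section{The upper bound on Chebyshev grids}\label{sec:upper}

This section is not needed for Theorem~\ref{thm:main}. It is the
localized cardinal construction of \cite[Section~5]{Yang2026}, written
with a kernel on the real line.

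\begin{proof}[Proof of Theorem~\ref{thm:order}]
Only the upper bound remains. Let $H>3$ and
$e^{-\pi(H-3)/2}\le\epsilon<1$, and put
\[
 \kappa(t)=\frac{\sin\pi t}{\pi t}\cdot
           \frac{\sin\pi\epsilon t}{\pi\epsilon t}.
\]
This even function is $O(t^{-2})$, equals $1$ at $0$, and vanishes at the
other integers. Its Fourier transform
$\widehat\kappa(\xi)=\int_\R\kappa(t)e^{-2\pi i\xi t}\,dt$ vanishes for
$|\xi|>(1+\epsilon)/2$. Appendix~\ref{sec:kernels} shows that
\begin{equation}\label{eq:cardinal}
 \sum_{j\in\Z}|\kappa(t-j)|\le3+\frac2\pi\log\frac1\epsilon
 \qquad(t\in\R),
\end{equation}
and the right side is at most $H$.

Let $n=m+1\ge2$, take the nodes $x_j=\cos(\pi j/m)$ for $0\le j\le m$,
and let $y_0,\ldots,y_m\in[-1,1]$ be arbitrary. Extend $(y_j)$ to an even
sequence of period $2m$. Then
\[
 g(t)=\sum_{j\in\Z}y_j\kappa(t-j)
\]
is continuous, even and $2m$-periodic, with $g(j)=y_j$ and $\norm g\le H$.
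Its $\nu$th Fourier coefficient is a multiple of
$\widehat\kappa(\nu/(2m))$, so it vanishes for $|\nu|>(1+\epsilon)m$.
Hence $g(t)=Q(\cos(\pi t/m))$ for a polynomial $Q$ of degree at most
$(1+\epsilon)m$. Now $P=(1-\rho)Q$ belongs to
$\mathcal P_{(1+\epsilon)n}(C)$, and $|P(x_j)-y_j|\le\rho$ at every node.
For this $\epsilon$, therefore, no data on these grids satisfy
\eqref{eq:obstruction}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The parameters in Section~\ref{sec:counting} were chosen to keep the
arithmetic short, and the constant $300$ has not been optimized.
For the Chebyshev--Lobatto grids alone, Yang
\cite[Theorem~2.4]{Yang2026} shows by a separate argument that the
coefficient $\pi/2$ in the upper bound is sharp. We have not reproved
that result. Whether $\pi/2$ is also the correct coefficient for
arbitrary nodes is left open in \cite{Yang2026}, and the present proof
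does not decide it.

\appendix
\section{The kernel estimates}\label{sec:kernels}

\begin{proof}[Proof of \eqref{eq:kernels}]
The inequalities $2u/\pi\le\sin u\le u$ on $[0,\pi/2]$ give
\[
 F_m(t)\le\frac1{4mt^2}\quad\Bigl(0<|t|\le\frac12\Bigr),\qquad
 F_m(t)\ge\frac{4m}{\pi^2}\quad\Bigl(|t|\le\frac1{2m}\Bigr).
\]
By the first of these, the integral of $F_m$ over $\delta\le|t|\le1/2$ is
at most $1/(2m\delta)$, which is the first claim.

For the second, put $M=2N+1$ and $b=\lfloor N/m\rfloor$. For
$1\le j\le b$, the interval $[(j-1)/M,j/M]$ lies in $[0,1/(2m)]$. On it
$\sin\pi t\le\pi j/M$, while $|\sin\pi Mt|$ has integral $2/(\pi M)$.
The integral of $|D_N|$ over this interval is thus at least
$2/(\pi^2j)$. Both kernels are even, so
\[
 \int_\T|D_N|F_m\ge2\cdot\frac{4m}{\pi^2}\sum_{j=1}^b\frac2{\pi^2j}
 \ge\frac{16m}{\pi^4}\log(b+1)\ge\frac m7\log\frac Nm.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:cardinal}]
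We have
$|\kappa(t)|\le\min\{1,(\pi|t|)^{-1},(\pi^2\epsilon t^2)^{-1}\}$.
For each integer $l\ge0$, at most two integers $j$ satisfy
$l\le|t-j|<l+1$. With $b=\lfloor1/\epsilon\rfloor\ge1$, it follows that
\[
 \sum_{j\in\Z}|\kappa(t-j)|
 \le2+\frac2\pi\sum_{l=1}^b\frac1l
     +\frac2{\pi^2\epsilon}\sum_{l>b}\frac1{l^2}.
\]
The first sum on the right is at most $1+\log(1/\epsilon)$, and the
second is at most $1/(b+1/2)\le4\epsilon/3$. Finally,
$2+2/\pi+8/(3\pi^2)<3$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Cheney1966}
E.~W. Cheney,
\emph{Introduction to Approximation Theory},
McGraw--Hill, New York, 1966.

\bibitem{Erdos1968}
P.~Erd\H{o}s,
Problems and results on the convergence and divergence properties of the
Lagrange interpolation polynomials and some extremal problems,
\emph{Mathematica (Cluj)} \textbf{10} (1968), 65--73.

\bibitem{MOC2010}
J.~Marzo and J.~Ortega-Cerd\`a,
Equidistribution of Fekete points on the sphere,
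\emph{Constr. Approx.} \textbf{32} (2010), 513--521; arXiv:0808.1202.

\bibitem{OU2018}
A.~Olevskii and A.~Ulanovskii,
On irregular sampling and interpolation in Bernstein spaces,
\emph{Proc. Steklov Inst. Math.} \textbf{303} (2018), 178--192.

\bibitem{Shekhtman1988}
B.~Shekhtman,
On the norms of interpolating operators,
\emph{Israel J. Math.} \textbf{64} (1988), 39--48.

\bibitem{Ulam2026}
Unsigned draft manuscript on Erd\H{o}s Problem~1133 (2026), as cited in
\cite[Section~1]{Yang2026}.

\bibitem{Yang2026}
J.-Q. Yang,
Erd\H{o}s's robust polynomial interpolation problem: the optimal
exponential scale,
arXiv:2609.14769 (2026).

\end{thebibliography}

\end{document}
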